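# An upper limit on the growth of the massive Klein-Gordon field on the Kerr spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the superradiant instability of a massive scalar field on the Kerr spacetime has an e-folding time longer than $10^5\,GM/c^3$. The limit holds for every field mass $\mu$, every azimuthal number $m$, and every spin up to and including extremality. We show that all growing modes are bound states, and we bound their growth rates by an explicit function that falls exponentially with $m$ and $M\mu$. We also show that no finite-energy solution has a larger growth exponent than the bound states, as Dolan conjectured.

## I. Introduction

A rotating black hole amplifies waves of frequency $0<\omega<m\Omega_H$, where $\Omega_H$ is the angular velocity of the horizon. Confining these waves produces an instability [1], and a rest mass $\mu$ provides such confinement [2].

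The growth rate $\gamma$ has been estimated in several regimes. Detweiler [3] found $M\gamma\propto(M\mu)^9$ for $M\mu\ll1$. For $M\mu\gg1$, a WKB calculation by Zouros and Eardley [4] gave $M\gamma\propto e^{-1.84M\mu}$, and Arvanitaki and Dubovsky [5] later obtained twice this exponent. Dolan [6] treated the intermediate regime with continued fractions and found $M\gamma\approx1.5\times10^{-7}$ at $a=0.99M$. The accepted numerical maximum is now $1.72\times10^{-7}$ [7]. Dolan also conjectured that bound states are the most unstable solutions, in which case their rates would limit the growth of every perturbation [6].

These calculations cover selected modes or limiting parameter values, and they do not exclude faster growth elsewhere. Indeed, rates of $2\times10^{-5}/M$ [8] and of order $10^{-3}/M$ [9] have been reported and then disputed (see [7]).

On the rigorous side, massless fields have no growing modes [10], whereas Shlapentokh-Rothman [11] proved that massive ones do. Beyer [12] formulated the problem for fixed $m$ in terms of semigroups and proved stability at large mass. Hod [13] gave a sharper mass bound for the marginal modes. The rigorous restrictions known to us confine an unstable frequency only to a region of size of order $|m|/M$.

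This paper establishes two results. We write the complex frequency as $\zeta=\omega+i\gamma$. Growing modes and the energy $E$ are defined in Sec. II A.

**Theorem 1.** *Let $|a|\le M$ and $\mu\ge0$. Every growing mode has $am\omega>0$ and $|\omega|<\min(\mu,|m\Omega_H|)$. Its growth rate satisfies*

$$M\gamma\le 9.6\times10^{-6}\tag{1}$$

*and*

$$\gamma\le\frac{|\omega|}{6\sinh\left[\pi(2-\sqrt2)\max(|m|,2M\mu)\right]}.\tag{2}$$

**Theorem 2.** *Fix $|a|\le M$ and $\mu\ge 0$. Let $\gamma_*$ be the supremum of the growth rates of the bound states, with $\gamma_*=0$ if none grows. For each $\Gamma>\gamma_*$ there is a constant $C$ such that every finite-energy solution, with no symmetry assumed, satisfies*

$$E(t)\le Ce^{2\Gamma t}E(0),\qquad t\ge0 .$$

*In particular, $\Gamma=10^{-5}/M$ is always admissible.*

The proof of Theorem 1 turns the tunnelling picture of [4, 5] into an inequality at complex frequency. To exclude radiating modes we use monotone currents on the two sides of the potential barrier. Hintz [14] used this strategy for real frequencies on Kerr-de Sitter, with different currents. It is also related to the invariant-disk estimates of Finster and Smoller [15].

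Section II sets up the problem and shows that growing modes are bound. Section III derives the tunnelling inequality, and Sec. IV completes the proofs. Section V discusses what remains open. We set $G=c=\hbar=1$, and in the proofs we take $M=1$ and $0\le a\le1$.

## II. Growing modes on the Kerr background

### A. The wave equation

In Boyer-Lindquist coordinates let $b=\sqrt{1-a^2}$, $r_\pm=1\pm b$, $\Delta=(r-r_+)(r-r_-)$, and

$$\rho^2=r^2+a^2\cos^2\theta,\qquad \Sigma^2=\Delta(\rho^2+2r)+4r^2,\qquad \Omega=\frac{2ar}{\Sigma^2}.$$

Both $\Sigma$ and $\Sigma/r$ increase with $r$. Hence $\Omega$ decreases from $\Omega_H=a/2r_+\le1/2$ to zero.

For $\Phi=e^{im\phi}u(t,r,\theta)$ the Klein-Gordon equation is

$$(\partial_t+im\Omega)^2u+H_mu=0 .\tag{3}$$

Norms, and integrals written without a differential, use the measure $(\Sigma^2/\Delta)\sin\theta\,dr\,d\theta$ on $r>r_+$. The self-adjoint operator $H_m$ has quadratic form $\int e$, where

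$$e=|\nabla u|^2+\Big(m^2\nu^2+\frac{\mu^2\Delta\rho^2}{\Sigma^2}\Big)|u|^2,\quad |\nabla u|^2=\frac{\Delta}{\Sigma^2}\big(\Delta|u_r|^2+|u_\theta|^2\big),\quad \nu^2=\frac{\Delta\rho^4}{\Sigma^4\sin^2\theta}.$$

The bounded function $f=\sqrt\Delta/r^2$ vanishes at the horizon and at infinity, and

$$f\le C\nu,\qquad|\nabla f|\le Cf,\qquad|\nabla\Omega|\le Cf^2 .\tag{4}$$

We use the positive energy $E=\sum_mE_m$, where

$$E_m=\|(\partial_t+im\Omega)u\|^2+\|u\|_1^2,\qquad\|u\|_1^2=\|u\|^2+\int e .$$

Finite-energy data are limits in this norm of smooth data with compact support in $r>r_+$. Equation (3) gives $|\dot E_m|\le E_m+2|m|\int|\nabla\Omega||u||\nabla u|$. By (4), therefore,

$$|\dot E_m|\le CE_m,\tag{5}$$

with $C$ independent of $m$.

A *growing mode* is a nonzero finite-energy solution proportional to $e^{-i\zeta t+im\phi}$ with $\gamma>0$. This includes every separated solution with $\gamma>0$ that is ingoing at the horizon and is outgoing or decaying at infinity, since such solutions fall off exponentially in the tortoise coordinate at both ends.

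### B. The radial equation

The angular operator is the associated Legendre operator plus the bounded term $a^2(\mu^2-\zeta^2)\cos^2\theta$. By Keldysh's theorem [16], a bounded perturbation of a self-adjoint operator with Hilbert-Schmidt resolvent has a complete set of root vectors. Applying this to the adjoint shows that some Riesz projection of a growing mode is nonzero. Passing to the end of the Jordan chain gives a mode $R(r)S(\theta)$ of the same frequency, with

$$\int\big(\Delta|R'|^2+r^4|R|^2/\Delta\big)\,dr<\infty.\tag{6}$$

Normalise $S$, and define $\theta_0$ by $\cos^2\theta_0=\int\cos^2\theta\,|S|^2\sin\theta\,d\theta$. The angular eigenvalue is then

$$\Lambda_0+a^2(\mu^2-\zeta^2)\cos^2\theta_0,$$

where $\Lambda_0\ge|m|(|m|+1)$ is real. Until Sec. IV C, we evaluate $\rho$, $\Sigma$ and $\Omega$ at $\theta_0$.

With $dz=dr/\Delta$, the radial equation is

$$R_{zz}=VR,\qquad V=\Delta(\Lambda_0+\mu^2\rho^2)-\zeta^2\Sigma^2+4am\zeta r-a^2m^2 .$$

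Put $K=\omega(r^2+a^2)-am$ and $P=2\omega r-am$. We need three forms of $V_R=\operatorname{Re}V$:

$$V_R=\gamma^2\Sigma^2+\Delta U-\Sigma^2(\omega-m\Omega)^2,\tag{7a}$$

$$V_R=\gamma^2\Sigma^2+\Delta(\lambda+\mu^2r^2)-K^2,\tag{7b}$$

$$V_R=\gamma^2\Sigma^2+\Delta\big[\Lambda_0+(\mu^2-\omega^2)\rho^2-2\omega^2r\big]-P^2 .\tag{7c}$$

Here

$$U=\Lambda_0+\mu^2\rho^2-\frac{a^2m^2}{\Delta+4r^2/(\rho^2+2r)},\qquad \lambda=\Lambda_0+a^2\mu^2\cos^2\theta_0+a^2\omega^2\sin^2\theta_0-2am\omega .$$

The denominator in $U$ increases with $r$ and is at least 1. So $U$ is nonnegative and nondecreasing.

The imaginary part of $V$ is $V_I=-2\gamma\Delta w$, where

$$w=\frac{\Sigma^2(\omega-m\Omega)}{\Delta}=\omega(\rho^2+2r)+\frac{2rP}{\Delta}=\frac{K(r^2+a^2)}{\Delta}+am-a^2\omega\sin^2\theta_0 .\tag{8}$$

Equation (6) and the radial equation give $R,R_z\to0$ at the horizon. They also give $r^3(|R|^2+|R'|^2)\to0$ along some sequence $r\to\infty$. All limits at infinity below are taken along this sequence.

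### C. Flux conservation

Define $A=|R|^2$ and $\xi+iJ=\bar RR_z$. Then

$$A_z=2\xi,\quad \xi_z=|R_z|^2+V_RA,\quad J_z=V_IA,\quad (|R_z|^2)_z=2V_R\xi+2V_IJ .\tag{9}$$

The flux $J$ vanishes at both ends, so

$$J(r)=2\gamma\int_r^\infty wA\,dr=-2\gamma\int_{r_+}^rwA\,dr .\tag{10}$$

If $am=0$, this forces $\omega=0$. Then $V_R>0$, and integrating $\xi_z$ gives $R=0$.

We may therefore take $a>0$ and, by complex conjugation, $m\ge1$. By (10), $w$ changes sign. Consequently

$$0<\omega<m\Omega_H\le m/2,\qquad\lambda>m\ge1 .$$

The sign change is unique and goes from negative to positive. Thus $J$ is positive, rises to a single maximum, and then falls. In particular, $R$ has no zeros.

Let $r_K$ and $r_P$ be the exterior zeros of $K$ and $P$. Since $K=P+\omega\Delta$, we have $r_+<r_K<r_P$. By (8), $w>0$ for $r\ge r_K$.

### D. Growing modes are bound states

Choose a real function $\kappa$ and put

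$$B=V_R+\kappa^2,\qquad G=|R_z-i\kappa R|^2,\qquad q=\frac{\kappa}{\kappa_z-V_I}.$$

Equations (9) give

$$\xi_z=G+BA+2\kappa(J-\kappa A),\qquad (G-BA)_z=2(V_I-\kappa_z)(J-\kappa A)-B_zA .$$

The current $\mathcal C=\xi+q(G-BA)$ therefore satisfies

$$\mathcal C_z=(1+q_z)G+\big[B-(qB)_z\big]A .\tag{11}$$

**The horizon side.** We first show that

$$\xi\ge0\ \text{ on }(r_+,r_K],\qquad\xi(r_K)>0 .\tag{12}$$

By (7b), $V_R=B_0-K^2$, where $B_0$ is positive, increasing and convex. Hence $V_R$ increases on $(r_+,r_K]$ and is positive at $r_K$. Since $\xi$ increases wherever $V_R>0$, it suffices to prove $\xi\ge0$ on the initial interval where $V_R<0$, if there is one.

On that interval take $\kappa=\sqrt{-V_R}$, so that $B=0$. Equation (7a) shows that $m\Omega>\omega$ there. Using (7b) for $\kappa_z/\kappa$ and (7a) for $V_I/\kappa$, we find

$$-\frac1q=\frac\Delta2\,\frac{B_0'/K^2+4\omega r/|K|}{1-B_0/K^2}+2\gamma\Sigma\left[1-\frac{\gamma^2\Sigma^2+\Delta U}{(2amr/\Sigma-\omega\Sigma)^2}\right]^{-1/2}.$$

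Both $|K|$ and the positive quantity $2amr/\Sigma-\omega\Sigma$ decrease with $r$. So both terms on the right are positive and increasing, and $q$ is negative, bounded and increasing.

By (11), $\mathcal C$ increases from its value zero at the horizon. Therefore $\xi\ge-qG\ge0$, which proves (12).

**The far side.** Suppose that $\omega\ge\mu$. The function

$$F=K^2/\Delta-\mu^2r^2$$

then tends to $+\infty$ at infinity, while $F(r_K)\le0$ and $F'(r_K)\le0$. Let $r_c$ be its first critical point in $[r_K,\infty)$. On $[r_K,r_c]$ we have $F\le0$, and so $V_R>0$. Thus $\xi(r_c)>0$ by (12).

For $r\ge r_c$ take $\kappa^2=\Delta[F-F(r_c)]$. Appendix A shows that this is admissible, that both coefficients in (11) are nonnegative, and that $\mathcal C\to0$ at infinity. Since $q(r_c)=0$, we obtain $\xi(r_c)=\mathcal C(r_c)\le0$. This is a contradiction.

Hence **$\omega<\mu$**, which completes the first assertion of Theorem 1.

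Finally, on $[r_K,r_P]$ we have $0\le K\le\omega\Delta$. Equation (7b) and $\omega<\mu$ give $V_R>0$ there, so

$$\xi\ge0\quad\text{on }(r_+,r_P].\tag{13}$$

## III. The tunnelling inequality

### A. The barrier

Put $x=r-1$ and $x_0=r_P-1$, so that $b<x_0\le(m-2\omega)/2\omega$. The coordinate

$$T=\frac{P}{2\omega\sqrt\Delta}=\frac{x-x_0}{\sqrt\Delta}$$

increases from $-\infty$ to $1$. For $|T|<1$, define the even function $D=[x_0^2-b^2(1-T^2)]^{1/2}$. Then

$$dr=\frac{\Delta}{D}\,dT,\qquad \sqrt\Delta=\frac{D+x_0T}{1-T^2}.\tag{14}$$

In particular, the contributions to $dr/\sqrt\Delta$ from $T$ and $-T$ add up to $2\,dT/(1-T^2)$, whatever the spin.

Set $\chi=(1+T)\sqrt\Delta/4$ and $X=\xi+\chi A$. By (9),

$$X'=\frac{X^2+J^2}{\Delta A}+WA,\qquad W=\frac{V_R-\chi^2}{\Delta}+\chi' .\tag{15}$$

Since $\chi'=(1+x/\sqrt\Delta)/4\ge1/2$, equation (7c) gives

$$W\ge m^2+m+\tfrac12-\tfrac1{16}(1+T)^2+\mu^2-\omega^2-4\omega^2T^2-2\omega^2r .\tag{16}$$

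For $0\le T<1$ we have $x(-T)\le x(T)\le x_0/(1-T)$. At both points $\pm T$, therefore, $W\ge Q(T)$, where

$$Q(T)=m^2+m+\frac12-\frac{(1+T)^2}{16}+\mu^2-\omega^2-2\omega^2(1+2T^2)-\frac{\omega(m-2\omega)}{1-T}.\tag{17}$$

Choose any $T_2\in(0,1)$ such that $Q\ge0$ on $[0,T_2]$, and define

$$I=\int_0^{T_2}\frac{2\sqrt{Q(T)}}{1-T^2}\,dT .$$

We claim that

$$X\ge J\sinh2I\qquad\text{at }T=T_2 .\tag{18}$$

First, $X\ge0$ at $T=-T_2$ by (13), and hence throughout $[-T_2,T_2]$ by (15). On this interval

$$(\sqrt\Delta A)'\ge(x-2\chi)A/\sqrt\Delta\ge0 .$$

So $r\sqrt\Delta A$ is nondecreasing, and (8) and (14) give

$$\int_{r(-T_2)}^{r(T_2)}wA\,dr\ \ge\ 4\omega\int_{-T_2}^{T_2}\frac TD\,r\sqrt\Delta A\,dT\ \ge\ 0 .$$

By (10), the flux at $-T_2$ is at least its value $J_2$ at $T_2$. Since $J$ has a single maximum, $J\ge J_2$ on the whole interval.

The arithmetic-geometric mean inequality in (15) now yields

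$$X'\ge2\sqrt{W/\Delta}\,\sqrt{X^2+J_2^2}.$$

Integrating $\operatorname{arsinh}(X/J_2)$ and pairing $T$ with $-T$ proves (18).

### B. The potential well

Beyond the barrier we shall prove an opposite inequality, $X\le\delta J/\gamma$. Combined with (18), it gives

$$\boxed{\ \gamma\le\frac{\delta}{\sinh2I}\ }\tag{19}$$

We obtain two admissible values of $\delta$. Write $L=m+\frac12$.

**A value for all modes.** Put

$$\delta=\frac{\omega}{2\big(k+\sqrt{k^2+3}\big)}<\frac\omega6,\qquad k=\frac{L^2}{2\omega^2}-1>1 .\tag{20}$$

This is the maximum over $r$ of

$$\frac{2\omega^2r+4\omega^2-L^2}{2\omega(r^2+2r+4)}.$$

For $0\le T\le1$ we also have $4\omega^2T^2-8\omega\delta T\le4\omega^2-8\omega\delta$. So (16) and (8) give

$$-W\le2\omega^2r+4\omega^2T^2-L^2\le2\omega\delta(r^2+2r+4T)\le2\delta w .$$

Integrating (15) from $r(T_2)$ to infinity and using (10), we obtain $X\le2\delta\int wA\,dr=\delta J/\gamma$.

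**A sharper value for small $m$.** Let $\sigma^2=L^2-6\omega^2$ and $n_2=1/(1-T_2)$. Suppose that

$$n_2\ge7,\qquad n_2\,\omega(m-2\omega)\le\sigma^2 .\tag{21}$$

We show that (19) then holds with

$$\delta=\frac{\omega}{324000}\left(\frac{3375}{\sigma^2}+767+1571\,\sigma^2\right).\tag{22}$$

Put $x_2=\sigma^2/2\omega^2$. By (21), $x(T_2)\le x_2$ and $b\le x_2/7$. Between $x(T_2)$ and $x_2$ we have $W\ge\sigma^2-2\omega^2x\ge0$. There $X$ increases and $J$ decreases, so (18) also holds at $x_2$.

For $y=x/x_2\ge1$ we have $T\ge6/7$. Equations (8) and (7c) give

$$w\ge\omega\big(x^2+4x+\tfrac{45}7\big)\ge9\omega x,\qquad (\Delta|R|')'\ge\frac{V_R}{\Delta}|R|\ge\big[\sigma^2(1-y)-\tfrac14\big]|R| .$$

Take the test function $g=y^{-1/2}(6-y)^3$ on $1\le y\le6$. It is convex, so $(\Delta g')'\le(x^2g')'$. Integrating by parts gives

$$\mathcal W\equiv\Delta\big(g|R|'-g'|R|\big)\Big|_{x_2}\le\int_{x_2}^{6x_2}y^{-1/2}\,\Theta\,|R|\,dx,$$

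where

$$\Theta=(6-y)\big[9y(y-2)+\sigma^2(y-1)(6-y)^2\big].$$

At $x_2$ we have $g=125$ and

$$-\Delta g'-\chi g\ge\big(137.5\cdot\tfrac{48}{49}-62.5\big)x_2>72x_2 .$$

Hence $\mathcal W\ge125X/|R|+72x_2|R|$. The Cauchy-Schwarz inequality and (10) now give

$$36000\,x_2X\le\mathcal W^2\le\frac{J}{18\omega\gamma}\int_1^6\frac{\Theta^2}{y^2}\,dy .$$

The last integral equals

$$3375+(46656\ln6-82830)\,\sigma^2+\big(\tfrac{5299540}{21}-139968\ln6\big)\sigma^4 ,$$

which is less than $3375+767\sigma^2+1571\sigma^4$. This proves (22).

## IV. Results

### A. Large azimuthal number or mass

For $0\le T\le0.77$ we have $(1-T)(2+4T^2)\ge1$. In this range the sum of the last two terms of (17) decreases with $\omega$ on $(0,m/2)$. Since also $\omega<\min(\mu,m/2)$,

$$Q\ge\alpha-m^2T^2,\qquad\alpha=\max\big(m^2/2,\ \mu^2+m^2/4\big).$$

We use the integral

$$\int_0^{\sqrt\alpha/m}\frac{2\sqrt{\alpha-m^2T^2}}{1-T^2}\,dT=\pi\big(m-\sqrt{m^2-\alpha}\big),$$

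and consider three cases.

* If $m\ge2\mu$, take $T_2=1/\sqrt2$. Then $2I\ge\pi(2-\sqrt2)m$.

* If $7\mu/4\le m\le2\mu$, take $T_2=\sqrt\alpha/m<0.76$. The resulting bound $\pi\big(m-\sqrt{3m^2/4-\mu^2}\big)$ decreases with $m$, so $I\ge\pi(2-\sqrt2)\mu$.

* If $m\le7\mu/4$, keep the endpoint $T_2=\sqrt{113}/14$ used at $m=7\mu/4$. The integrand $\sqrt{\mu^2+m^2(1/4-T^2)}$ is concave in $m^2$, so it suffices to check the two ends of the range. One end was treated above. At $m=0$ the integral is $2\mu\operatorname{artanh}T_2>1.9\mu>\pi(2-\sqrt2)\mu$.

In every case $2I\ge\pi(2-\sqrt2)\max(m,2\mu)$. Equations (19) and (20) give (2).

### B. The universal limit

For $m\ge7$, inequality (2) and $\omega<m/2$ give $\gamma<3\times10^{-6}$. The remaining cases reduce to a short table of elementary evaluations.

Discard the positive term $\mu^2-\omega^2$ in (17) and put $n=1/(1-T)$. This leaves

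$$Q\ge m^2+m+\tfrac12-\tfrac1{16}(1+T)^2-nm\omega+(2n-2-4T^2)\,\omega^2 .\tag{23}$$

The right side is at most quadratic in $\omega$, so its minimum over a frequency interval is explicit.

The function $Q$ is concave in $T$. If it is nonnegative at a set of nodes, then $\sqrt Q$ lies above its piecewise linear interpolant in $T$. We integrate this interpolant using

$$\int\frac{2\,dT}{1-T^2}=\ln(2n-1),\qquad\int\frac{2T\,dT}{1-T^2}=\ln\frac{n^2}{2n-1}.$$

The result is $I\ge\sum c_n\sqrt{Q_n}$, with the weights below, *provided that the weight of the last node used is halved*.

| $n$ | 1 | 2 | 3 | 5 | 7 | 10 | 14 | 20 |
|---|---|---|---|---|---|---|---|---|
| $c_n$ | 0.523 | 0.818 | 0.540 | 0.489 | 0.372 | 0.366 | 0.358 | 0.388 |

Table I covers $0<\omega<m/2$ for $m\le6$. Each row lists the minima of (23) at successive nodes, rounded down. The last node in the row is $n_2$.

**Table I.** Lower bounds on $Q$ and $I$, and upper bounds on $\delta$ and $\gamma$.

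| $m$ | $\omega$ | $Q_1,Q_2,Q_3,Q_5,\dots$ | $I$ | $\delta$ | $10^6\gamma$ |
|---|---|---|---|---|---|
| 1 | 0–0.40 | 2.03, 1.71, 1.48, 1.16, 0.93, 0.58, 0.09 | 3.68 | 0.0068 | 8.7 |
| 1 | 0.40–0.44 | 1.99, 1.67, 1.43, 1.15, 0.93, 0.63, 0.27 | 3.70 | 0.0078 | 9.6 |
| 1 | 0.44–0.50 | 1.93, 1.60, 1.38, 1.14, 0.95, 0.73, 0.47, 0.12 | 3.90 | 0.0105 | 8.7 |
| 2 | 0–0.90 | 4.63, 3.56, 2.72, 1.70, 0.87 | 4.37 | 0.0208 | 6.7 |
| 2 | 0.90–0.97 | 4.49, 3.42, 2.59, 1.70, 1.02 | 4.31 | 0.0251 | 9.1 |
| 2 | 0.97–1 | 4.43, 3.35, 2.54, 1.71, 1.23, 0.76 | 4.67 | 0.0469 | 8.3 |
| 3 | 0–1.4 | 8.23, 5.91, 4.08, 1.95, 0.11 | 5.32 | 0.144 | 6.9 |
| 3 | 1.4–1.5 | 7.93, 5.60, 3.82, 1.95, 0.64 | 5.29 | 0.181 | 9.3 |
| 4 | all | 12.43, 8.35, 5.21, 1.91 | 5.77 | 0.261 | 5.1 |
| 5, 6 | all | 17.93, 11.60, 6.71, 0.93 | 6.63 | 0.5 | 1.8 |

For $m\ge3$ the value of $\delta$ comes from (20), which increases with $\omega$.

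For $m=1,2$ it comes from (22). The first two terms increase with $\omega$, and we maximise the cubic $\omega\sigma^2$ separately on each interval. Condition (21) holds in each of these rows:

* For $m=1$, $n_2=14$, it reads $22\omega^2-14\omega+\frac94\ge0$, which holds for all $\omega$.
* For $m=1$, $n_2=20$, it reads $34\omega^2-20\omega+\frac94\ge0$, which holds for $\omega\ge0.44$.
* For $m=2$, $n_2=7$, it reads $8\omega^2-14\omega+\frac{25}4\ge0$, which holds for all $\omega$.
* For $m=2$, $n_2=10$, it reads $14\omega^2-20\omega+\frac{25}4\ge0$, which holds for $\omega\ge0.97$.

The last column of the table is (19), rounded up. This proves (1) and completes Theorem 1. ∎

### C. General initial data

A bound on mode frequencies does not by itself control a superposition of infinitely many azimuthal numbers. For that we need a resolvent estimate uniform in $m$.

Fix $\Gamma>\gamma_*$, and choose $\Gamma_1>\Gamma$ larger than the constant in (5). Let

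$$\mathcal P=H_m-(\zeta-m\Omega)^2,\qquad h=\omega-m\Omega,\qquad\mathcal N^2=\|hu\|^2+\|u\|_1^2 .$$

We claim that

$$\mathcal N\le C\|\mathcal Pu\|\tag{24}$$

for all $m$, all real $\omega$, all $\gamma\in[\Gamma,\Gamma_1]$, and all $u$ in the domain of $H_m$. Constants may depend on $a$, $\mu$, $\Gamma$ and $\Gamma_1$.

Pairing $\mathcal Pu$ with $\psi u$, where $\psi$ is real, bounded and Lipschitz, gives

$$\int\psi\big[e+(\gamma^2-h^2)|u|^2\big]=\operatorname{Re}\int\bar u\,(\psi\,\mathcal Pu-\nabla\psi\cdot\nabla u),\tag{25}$$

$$2\gamma\int\psi h|u|^2=-\operatorname{Im}\int\bar u\,(\psi\,\mathcal Pu-\nabla\psi\cdot\nabla u).\tag{26}$$

Taking $\psi=1$ in (25) yields

$$\mathcal N^2\le C\big(\|hu\|^2+\mathcal N\|\mathcal Pu\|\big).\tag{27}$$

It remains to estimate $\|hu\|$.

**Case 1: $|\omega|\ge|m|$.** Here $h$ lies between $\omega/2$ and $3\omega/2$. Taking $\psi=\omega$ in (26) gives $\|hu\|\le C\|\mathcal Pu\|$, and (24) follows.

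**Case 2: $|\omega|<|m|$, with $|m|$ large.** For a small $\eta>0$, let

$$Z=\{|h|\le\eta|m|\},\qquad Z'=\{|h|\le2\eta|m|\}.$$

Let $\hat h$ be $h$ truncated at $\pm\eta|m|$. Then $\hat hh\ge\frac23\eta h^2$ everywhere, and $\hat hh\ge h^2/2$ on $Z'$. Taking $\psi=\hat h$ in (26) and using (4) gives

$$2\Gamma\int\hat hh|u|^2\le C\int_Zfe+\mathcal N\|\mathcal Pu\| .\tag{28}$$

Next take $\psi=f\varpi^2$ in (25), where $\varpi$ is a smooth cutoff in $h/(\eta|m|)$ that equals 1 on $Z$ and is supported in $Z'$. At each point of $Z'$, either $2h^2\le m^2\nu^2$ or $f\le C\eta$. Moreover, by (4),

$$\frac{|\nabla\psi|^2}{\psi}\le C_\eta f\le C_\eta\,\frac{1+m^2\nu^2}{|m|}.$$

Absorbing the gradient term in (25), we obtain

$$\int_Zfe\le C\eta\int_{Z'}h^2|u|^2+\frac{C_\eta}{|m|}\,\mathcal N^2+C\mathcal N\|\mathcal Pu\| ,$$

where $C$ is independent of $\eta$.

Fix $\eta$ so small that the first term on the right is absorbed in (28). Equation (27) then gives

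$$\mathcal N^2\le C_\eta\big(\mathcal N^2/|m|+\mathcal N\|\mathcal Pu\|\big).$$

This proves (24) for $|m|$ larger than some $m_0$.

**Case 3: $|\omega|<|m|\le m_0$.** Take $\psi=h$ in (26). Since $f\to0$ at both ends, (4) and (27) give

$$\mathcal N\le C\big(\|\mathcal Pu\|+\|u\|_{L^2(\mathcal K)}\big)$$

for a fixed compact region $\mathcal K$.

If (24) failed, there would be a sequence with $m$ fixed, $\zeta$ convergent, $\mathcal N=1$ and $\mathcal Pu\to0$. By Rellich's theorem, a subsequence would have a nonzero weak limit. That limit would be a growing mode with $\gamma\ge\Gamma$. By Theorem 1 it would be a bound state, contradicting $\Gamma>\gamma_*$. This proves (24).

The adjoint of $\mathcal P$ is its complex conjugate, and so is also injective. Hence $\mathcal P$ is invertible throughout the strip $\Gamma\le\gamma\le\Gamma_1$, with analytic inverse.

We finish with the Plancherel argument familiar from the Gearhart-Prüss theorem [17]. Let $u$ solve (3) with smooth compactly supported data, and let $\vartheta(t)$ rise smoothly from 0 to 1 on $[0,1]$. Then $\vartheta u$ solves (3) with the source

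$$s=2\dot\vartheta(\partial_t+im\Omega)u+\ddot\vartheta u .$$

By (5), $\|s\|^2\le CE_m(0)$.

On the line $\gamma=\Gamma_1$, the Fourier-Laplace transform of $\vartheta u$ is $\mathcal P^{-1}\hat s$. The source has compact support in time, so (24) allows us to move the inversion contour to $\gamma=\Gamma$. Plancherel's theorem gives

$$\int_1^\infty e^{-2\Gamma t}E_m(t)\,dt\le CE_m(0).$$

With (5), this implies $E_m(t)\le Ce^{2\Gamma t}E_m(0)$, where $C$ does not depend on $m$. Summing over $m$ and using density proves Theorem 2. ∎

## V. Discussion and conclusions

We have shown that the largest growth exponent of a massive scalar field on Kerr is set by its bound states, as conjectured in [6]. The corresponding e-folding time always exceeds $10^5\,GM/c^3\approx0.49\,(M/M_\odot)$ seconds. In particular, the rates reported in [8] and [9] cannot be late-time growth rates of any finite-energy solution.

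At large coupling, (2) gives a rate of at most a constant times $\mu\,e^{-2\pi(2-\sqrt2)M\mu}$, uniformly in the spin. This excludes the exponent $1.84M\mu$ of [4] as an asymptotic law. It agrees with the WKB exponent found in [5], which suggests that the exponent in (2) is optimal, although we have not proved a matching lower bound.

The limit (1) is about 56 times the numerical maximum [7]. We have not proved that numerical value, nor that the $l=m=1$ mode is the fastest. Two steps leave clear room for improvement. We use only the sign of $\xi$ at the inner edge of the barrier, and our test function samples only the inner part of the well.

## Appendix A: The current on the far side

We verify the claims made in Sec. II D under the assumption $\omega\ge\mu$.

The polynomial $\Delta[F-F(r_c)]$ has a double zero at $r_c$. Write it as $(r-r_c)^2Y(r)$, where $Y$ has degree at most two and its $r^2$ coefficient is $\omega^2-\mu^2\ge0$.

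Since $K(r_+)\ne0$, we have $Y(r_+)>0$. Since $K$ is even and $\Delta(-r_c)>\Delta(r_c)$, we have $Y(-r_c)\le0$. Thus $Y$ has a root in $[-r_c,r_+)$, and any other root is at most $-r_c$. So $\kappa=(r-r_c)\sqrt Y$ is real and smooth for $r\ge r_c$.

For $r>r_c$, the function $\epsilon=Y'/2Y$ therefore satisfies

$$\epsilon\ge\frac1{2(r+r_c)},\qquad-\frac{\epsilon}{r-r_c}\le\epsilon'\le0 .$$

Also $\kappa\le K$, because $F(r_c)\ge-\mu^2r_c^2$.

Write

$$p=\frac1{\Delta q}=p_1+p_2,\qquad p_1=\frac{\kappa'}\kappa=\frac1{r-r_c}+\epsilon,\qquad p_2=\frac{2\gamma w}{\kappa}\ge\frac{2\gamma r^2}{\Delta}.$$

At infinity $q=O(1/r)$, while $\kappa^2$ and $B$ are $O(r^4)$. Hence $\mathcal C\to0$.

**The coefficient of $G$.** Direct differentiation gives

$$p^2(1+q_z)=\Big(p_1^2-p_1'-p_1\frac{\Delta'}\Delta\Big)+p_2\Big(3p_1-\frac{(\Delta w)'}{\Delta w}\Big)+p_2^2 .$$

Since $\Delta'/\Delta\le2/(r-r_c)$, the first bracket is at least $\epsilon^2-\epsilon'\ge0$.

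By (8), $\Delta w$ is a positive combination of $K(r^2+a^2)$ and $\Delta$. Their logarithmic derivatives are at most $1/(r-r_c)+3/r$ and $2/(r-r_c)$, respectively. Both are at most $3p_1$, because

$$\frac2{r-r_c}+\frac1{r+r_c}\ge\frac3r .$$

Thus $1+q_z\ge0$.

**The coefficient of $A$.** Put

$$\beta=B/\Delta=\lambda-F(r_c)+\gamma^2\Sigma^2/\Delta .$$

The required inequality $(qB)_z\le B$ is equivalent to $p\beta'/\beta\le p^2+p'$.

The function $\Sigma^2/\Delta=\rho^2+2r+4r^2/\Delta$ is at least $(r+1)^2$, and its derivative is at most $2(r+1)$. Since $\lambda-F(r_c)\ge1$,

$$\frac{\beta'}\beta\le\frac{2\gamma^2(r+1)}{1+\gamma^2(r+1)^2}\le\gamma .$$

On the other hand,

$$p^2+p'=(p_1^2+p_1')+p_2\Big(p_1+\frac{w'}w\Big)+p_2^2 ,$$

and $p_1^2+p_1'=2\epsilon/(r-r_c)+\epsilon^2+\epsilon'\ge0$.

The last form of (8) gives

$$\frac{w'}w\ge\frac1r-\frac1{r-r_-}\ge-\frac{r_-}r\,p_1 .$$

The lower bound on $p_2$ gives $p_2(r-r_-)/r\ge2\gamma$, and in particular $p_2\ge2\gamma$. Therefore

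$$p^2+p'\ge2\gamma(p_1+p_2)\ge p\,\beta'/\beta,$$

as required.
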